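\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\numberwithin{equation}{section}

\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\K}{\mathcal{K}^{\varphi}_{\psi}(\Omega)}
\newcommand{\loc}{{\rm loc}}
\DeclareMathOperator*{\osc}{osc}
\renewcommand{\phi}{\varphi}
\renewcommand{\rho}{\varrho}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Obstacle problems with generalized Orlicz growth]{A short proof of H\"older regularity for obstacle problems with generalized Orlicz growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

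\begin{abstract}
We give short proofs of the $C^{0,\alpha}$- and $C^{1,\alpha}$-regularity theorems of Karppinen and Lee for the obstacle problem with generalized Orlicz growth. For the gradient estimate we mollify the solution before freezing the functional. This removes the need for higher integrability, Calder\'on--Zygmund estimates and harmonic approximation.
\end{abstract}

\maketitle

\section{Introduction}

In an obstacle problem one minimizes an energy among the functions that lie above a given function $\psi$, and asks how much of the regularity of $\psi$ passes to the minimizer. We consider the energy
\begin{equation}\label{energy}
\int_\Omega \phi(x,|\nabla u|)\,dx,
\end{equation}
where the growth of $\phi(x,t)$ in $t$ may change with $x$. The main examples are the variable exponent integrand $t^{p(x)}$ and the double phase integrand $t^p+a(x)t^q$.

Without an obstacle, $C^{1,\alpha}$-regularity for integrands independent of $x$ is due to Lieberman \cite{Lie91}. H\"ast\"o and Ok \cite{HasO22a} extended it to \eqref{energy} under a continuity condition called (wVA1). With an obstacle, the case of $p$-growth was treated in \cite{Cho91,MicZ86} and that of variable exponents in \cite{EleH08}, among others. The general results, Theorems~\ref{thm:A} and~\ref{thm:B} below, are due to Karppinen and Lee \cite{KarL22}. We reprove both under the original assumptions.

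The natural way to estimate $\nabla u$ is to compare $u$ with the minimizer of a frozen functional having the same boundary values on a small ball. The difficulty is that this minimizer need not have finite $\phi$-energy. In \cite{HasO22a,HasO22b,KarL22} this is overcome with a specially designed frozen integrand, Gehring's lemma, and Calder\'on--Zygmund estimates up to the boundary in generalized Orlicz spaces. The obstacle is then handled in \cite{KarL22} by a second comparison problem. For unconstrained problems, H\"ast\"o and Ok \cite{HasO23} later gave a streamlined argument, building on \cite{BarCM18}. It passes through H\"older continuity, higher integrability and a harmonic approximation lemma.

We change the boundary values instead. On a ball of radius $r$ we solve the frozen problem with the mollification of $u$ at scale $h=r^{1+\gamma}$ as its datum. Affine barriers show that the solution $v$ is Lipschitz up to the boundary. If $\gamma$ is small, its gradient stays in the range where (wVA1) applies; to see this we need only a small power decay of the energy, which hole filling provides. One more affine barrier gives $v+h\ge\psi$. So we can glue $v+h$ to $u$ with a cut-off function, and this one competitor yields the comparison estimate.

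The individual devices are known. Energy bounds for mollifications, and Dirichlet problems with mollified data, are used in work on the Lavrentiev phenomenon \cite{AhmCGY18,EspLM04,Zhi95}. There $h\to0$ on a fixed ball, whereas here $h$ is tied to $r$. Hole filling is due to Widman \cite{Wid71}, and the gluing is familiar from $\Gamma$-convergence \cite{Dal93}. Apart from textbook facts, we quote two results, both for functionals with no $x$-dependence and no obstacle: the Hilbert--Haar theorem, and Lieberman's interior estimate, which is also used in \cite{HasO22a,KarL22}.

Section~\ref{sec:higher} contains the proof of Theorem~\ref{thm:B} and does not depend on Section~\ref{sec:holder}. There we prove Theorem~\ref{thm:A} by De Giorgi's classical method. The mollification lemma makes this argument short enough to give in full, without the supremum estimate and weak Harnack inequality that \cite{KarL22} takes from \cite{HarHL21}.

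\section{Preliminaries and main results}

Throughout, $\Omega\subset\Rn$ is a bounded domain, $B_r(x)$ is an open ball, and $(f)_B=\fint_B f\,dx$ is the mean of $f$ over $B$. Suprema and oscillations of Sobolev functions are essential ones. We fix a radial $J\in C_0^\infty(B_1(0))$ with $J\ge0$ and $\int J=1$, and write
\[
f_h(x):=\int f(x-hy)J(y)\,dy .
\]
The notation $f\lesssim g$ means $f\le Cg$, where $C$ depends only on $n$ and the constants $p,q,L$ below.

\subsection*{Generalized $\Phi$-functions}
A function $f$ is \emph{almost increasing} if $f(s)\le Lf(t)$ whenever $s\le t$; \emph{almost decreasing} is defined likewise. For $\phi:\Omega\times[0,\infty)\to[0,\infty]$ we write $\phi\in\Phi_w(\Omega)$ if $\phi(\cdot,|f|)$ is measurable for measurable $f$, each $\phi(x,\cdot)$ is non-decreasing with $\phi(x,0)=\phi(x,0+)=0$ and $\lim_{t\to\infty}\phi(x,t)=\infty$, and $\phi(x,t)/t$ is almost increasing in $t$. We set $\phi':=\partial_t\phi$ and
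\[
\phi_B^+(t):=\sup_{x\in B}\phi(x,t),\qquad \phi_B^-(t):=\inf_{x\in B}\phi(x,t).
\]
A ball $B\Subset\Omega$ is \emph{small} if its radius is at most a fixed number $R_0>0$ with $|B_{R_0}|<1$. We use the following conditions.
\begin{itemize}
\item[(A0)] $L^{-1}\le\phi(x,1)\le L$ for all $x\in\Omega$.
\item[(A1)] $\phi_B^+(t)\le L\phi_B^-(t)$ if $B$ is small and $\phi_B^-(t)\in[1,|B|^{-1}]$.
\item[(wVA1)] For each $\epsilon>0$ there is a continuous non-decreasing function $\omega=\omega_\epsilon:[0,\infty)\to[0,1]$ with $\omega(0)=0$ such that, for all small $B_r$,
\[
\phi^+_{B_r}(t)\le(1+\omega(r))\phi^-_{B_r}(t)+\omega(r)
\quad\text{if }\ \phi^-_{B_r}(t)\in[\omega(r),|B_r|^{\epsilon-1}].
\]
\item[(aInc)$_p$] $\phi(x,t)/t^p$ is almost increasing in $t$, uniformly in $x$.
\item[(aDec)$_q$] $\phi(x,t)/t^q$ is almost decreasing in $t$, uniformly in $x$.
\end{itemize}
The last two are called (Inc)$_p$ and (Dec)$_q$ when they hold with constant $1$. In \cite{KarL22}, (A0) is stated for the inverse of $\phi$; under our growth conditions the two forms are equivalent.

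\subsection*{Generalized Orlicz space}
All our integrands satisfy (A0), (aInc)$_p$ and (aDec)$_q$ with $1<p\le q$. In this case $W^{1,\phi}(\Omega)$ consists of those $f\in W^{1,1}(\Omega)$ for which $\phi(\cdot,|f|)$ and $\phi(\cdot,|\nabla f|)$ are integrable.

\subsection*{Main results}
Let $\K:=\{w\in W^{1,\phi}(\Omega): w\ge\psi\text{ a.e.}\}$.

\begin{defn}
Let $u\in\K$. A \emph{competitor} is a function $w\in\K$ such that $w-u$ has compact support in $\Omega$. We call $u$ a \emph{minimizer} if no competitor has smaller energy \eqref{energy}. When $\phi(x,\cdot)\in C^1([0,\infty))$, we call $u$ a \emph{solution} to the $\K$-obstacle problem if every competitor satisfies
\begin{equation}\label{VI}
\int_\Omega \frac{\phi'(x,|\nabla u|)}{|\nabla u|}\nabla u\cdot\nabla(w-u)\,dx\ge0 .
\end{equation}
\end{defn}

\begin{thm}\label{thm:A}
Let $\phi\in\Phi_w(\Omega)$ satisfy {\rm(A0)}, {\rm(A1)}, {\rm(aInc)}$_p$ and {\rm(aDec)}$_q$ with $1<p\le q$. If $\psi\in C^{0,\beta}_\loc(\Omega)$ with $\beta\in(0,1)$ and $u$ is a minimizer in $\K$, then $u\in C^{0,\alpha}_\loc(\Omega)$ for some $\alpha\in(0,1)$.
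\end{thm}

\begin{thm}\label{thm:B}
Let $\phi\in\Phi_w(\Omega)$ with $\phi(x,\cdot)\in C^1([0,\infty))$ for all $x\in\Omega$, and let $\phi'$ satisfy {\rm(A0)}, {\rm(Inc)}$_{p-1}$ and {\rm(Dec)}$_{q-1}$ with $1<p\le q$. Let $\psi\in C^{1,\beta}_\loc(\Omega)$ with $\beta\in(0,1)$, and let $u$ be a solution to the $\K$-obstacle problem.
\begin{itemize}
\item[(i)] If $\phi$ satisfies {\rm(wVA1)}, then $u\in C^{0,\alpha}_\loc(\Omega)$ for every $\alpha\in(0,1)$.
\item[(ii)] If in addition $\omega(r)\le cr^\delta$ on $(0,1]$ for some $c,\delta>0$, which may depend on $\epsilon$, then $u\in C^{1,\alpha}_\loc(\Omega)$ for some $\alpha\in(0,1)$.
\end{itemize}
\end{thm}

In both proofs we fix open sets $\Omega''\Subset\Omega'\Subset\Omega$ and write $B_r=B_r(x_0)$ with $x_0\in\Omega''$. We say that $r$ is \emph{small enough} if it is below a threshold that may depend on all the data, including $u$, but not on $x_0$. We always require that $B_{8r}\subset\Omega'$ is a small ball and that $\int_{B_{8r}}\phi(x,|\nabla u|)\,dx\le1$. Constants denoted by $c$ may also depend on all the data, but not on $x_0$ or the radii.

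\subsection*{Inequalities for generalized Orlicz functions}
In this subsection $\phi$ is as in Theorem~\ref{thm:A}. We use freely that $t\lesssim(\phi^-_B(t)+1)^{1/p}$, and that $\phi^+_B(t)\lesssim t$ for $t\lesssim1$.

If a non-decreasing $\Psi:[0,\infty)\to[0,\infty)$ satisfies (aInc)$_1$ and (aDec)$_q$, and $g\ge0$ is integrable, then Jensen's inequality holds in the form
\begin{equation}\label{jensen}
\Psi\Big(\fint g\Big)\lesssim\fint\Psi(g).
\end{equation}
Indeed, if $m=\fint g>0$, then the set $\{g\ge m/2\}$ carries at least half of the integral of $g$, and $g\,\Psi(m)/m\lesssim\Psi(g)$ on this set.

The first lemma is a form of the usual key estimate, see \cite[Chapter~4]{HarH19}.

\begin{lem}\label{lem:key}
Let $B$ be a small ball.
\begin{enumerate}
\item If $\phi_B^-(t)\lesssim|B|^{-1}$, then $\phi^+_B(t)\lesssim\phi^-_B(t)+t$.
\item If $g\ge0$, $\int_B\phi(x,g)\,dx\le1$ and $m=(g)_B$, then
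\[
\phi_B^+(m)\lesssim\Big(\fint_B\phi(x,g)^{1/p}\,dx\Big)^p+m\le\fint_B\big(\phi(x,g)+g\big)\,dx .
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) After dividing $t$ by a constant we may assume $\phi_B^-(t)\le|B|^{-1}$. If $\phi_B^-(t)\ge1$, we use (A1). Otherwise $t\lesssim1$, so $\phi^+_B(t)\lesssim t$.

(2) By \eqref{jensen} for $(\phi_B^-)^{1/p}$ and H\"older's inequality,
\[
\phi_B^-(m)\lesssim\Big(\fint_B\phi(x,g)^{1/p}\,dx\Big)^p\le\fint_B\phi(x,g)\,dx\le|B|^{-1}.
\]
Now apply (1).
\end{proof}

\begin{lem}[Mollification]\label{lem:moll}
Let $B$ be a small ball and let $f\in W^{1,1}(B)$ satisfy $\int_B\phi(x,|\nabla f|)\,dx\le1$. If $U,V\subset B$ are measurable and $B_h(x)\subset V$ for all $x\in U$, then
\[
\int_U\phi\Big(x,\frac{|f-f_h|}{h}\Big)\,dx\lesssim\int_V\big(\phi(x,|\nabla f|)+|\nabla f|\big)\,dx .
\]
\end{lem}

\begin{proof}
We have $|\partial_sf_s(x)|\lesssim\fint_{B_s(x)}|\nabla f|\,dy$. Integrate over $s\in(0,h)$, apply \eqref{jensen} to $\phi(x,\cdot)$, and use Lemma~\ref{lem:key}(2) in $B_s(x)$. At every Lebesgue point $x\in U$ of $f$ this gives
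\[
\phi\Big(x,\frac{|f(x)-f_h(x)|}{h}\Big)\lesssim\frac1h\int_0^h\fint_{B_s(x)}\big(\phi(y,|\nabla f|)+|\nabla f|\big)\,dy\,ds .
\]
The claim follows from Fubini's theorem.
\end{proof}

\subsection*{Autonomous functionals}
Let $G\in C^1([0,\infty))\cap C^2((0,\infty))$ with $G(0)=0$, where $G'$ is positive on $(0,\infty)$ and satisfies (Inc)$_{p-1}$ and (Dec)$_{q-1}$. The Euler--Lagrange equation of $\int G(|\nabla v|)\,dx$ is
\begin{equation}\label{EL}
\operatorname{div}\Big(\frac{G'(|\nabla v|)}{|\nabla v|}\nabla v\Big)=0 .
\end{equation}
These are the two results that we quote.

\begin{prop}[Hilbert--Haar; {\cite{Sta63}, \cite[Chapter~1]{Giu03}}]\label{prop:HH}
Let $g:\partial B_r\to\mathbb R$. Suppose that for each $y\in\partial B_r$ there are affine functions $\ell^\pm$ with $|\nabla\ell^\pm|\le Q$, $\ell^\pm(y)=g(y)$ and $\ell^-\le g\le\ell^+$ on $\partial B_r$. Then $\int_{B_r}G(|\nabla v|)\,dx$ has a minimizer $v$ among the Lipschitz functions with boundary values $g$, and $|\nabla v|\le Q$.
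\end{prop}

\begin{prop}[Lieberman \cite{Lie91}; see {\cite[Lemma~4.12]{HasO22a}}]\label{prop:Lie}
There is $\alpha_0=\alpha_0(n,p,q)\in(0,1)$ such that every Lipschitz weak solution $v$ of \eqref{EL} in $B_r$ satisfies, for $0<\rho\le r/2$,
\[
\sup_{B_{r/2}}|\nabla v|+\Big(\frac r\rho\Big)^{\alpha_0}\fint_{B_\rho}|\nabla v-(\nabla v)_{B_\rho}|\,dx\lesssim\fint_{B_r}|\nabla v|\,dx .
\]
\end{prop}

\section{H\"older continuity}\label{sec:holder}

We assume the hypotheses of Theorem~\ref{thm:A} and let $r$ be small enough. Let $z$ be $u$ or $-u$. A level $k\in\mathbb R$ is \emph{admissible} in $B_r$ if either $z=-u$, or $z=u$ and $k\ge\sup_{B_r}\psi$. For such $k$, the function $f=(z-k)_+$ satisfies the Caccioppoli inequality
\begin{equation}\label{cacc}
\int_{B_s}\phi(x,|\nabla f|)\,dx\lesssim\Big(\frac r{t-s}\Big)^q\int_{B_t}\phi\Big(x,\frac fr\Big)\,dx,\qquad0<s<t\le r .
\end{equation}
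To see this, let $s\le s'<t'\le t$ and let $\eta$ be a standard cut-off function between $B_{s'}$ and $B_{t'}$. Replacing $z$ by $z-\eta f$ produces a competitor. Writing $Z(s)$ for the left side of \eqref{cacc}, we obtain
\[
Z(s')\le C\big(Z(t')-Z(s')\big)+C\Big(\frac r{t'-s'}\Big)^q\int_{B_t}\phi\Big(x,\frac fr\Big)\,dx .
\]
Add $CZ(s')$ to both sides and use \cite[Lemma~6.1]{Giu03}: if $Z\ge0$ is bounded, $\theta<1$ and $Z(s')\le\theta Z(t')+A(t'-s')^{-q}$ for all such $s',t'$, then $Z(s)\le C(\theta,q)A(t-s)^{-q}$.

\begin{lem}\label{lem:sup}
There is $c_0=c_0(n,p,q,L)>0$ with the following property. If $k$ is admissible in $B_r$, $\lambda\ge1$ and
\[
\fint_{B_r}\phi\Big(x,\frac{(z-k)_+}r\Big)\,dx\le c_0\,\phi^-_{B_r}(\lambda),
\]
then $z\le k+\lambda r$ a.e.\ in $B_{r/2}$.
\end{lem}

\begin{proof}
For $j\ge0$ let $r_j=(1+2^{-j})r/2$, $k_j=k+(1-2^{-j})\lambda r$, $z_j=(z-k_j)_+$ and
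\[
Y_j:=\frac1{|B_r|\,\phi^-_{B_r}(\lambda)}\int_{B_{r_j}}\phi\Big(x,\frac{z_j}r\Big)\,dx .
\]
This sequence is non-increasing, and we must show that it tends to $0$. Fix $j$ with $Y_j>0$ and put $f=z_{j+1}$. On $\{f>0\}$ we have $z_j\ge2^{-j-1}\lambda r$, and so
$\phi^-_{B_r}(\lambda)(1+\frac f{\lambda r})\lesssim2^{jq}\phi(x,z_j/r)$. Hence
\[
|B_{r_j}\cap\{f>0\}|+\int_{B_{r_j}}\frac f{\lambda r}\,dx\lesssim2^{jq}r^nY_j .
\]
Since $|\nabla f|\lesssim\phi(x,|\nabla f|)+\chi_{\{f>0\}}$, this and \eqref{cacc} give
\[
\int_{B_{r_{j+1}}}\big(\phi(x,|\nabla f|)+|\nabla f|\big)\,dx\lesssim2^{jq}r^n\phi^-_{B_r}(\lambda)Y_j .
\]

Define $h$ by $(h/r)^n=C_12^{j(q+1)}Y_j$, and suppose first that $h\le r_{j+1}-r_{j+2}$. If $C_1$ is large, the bound for $\int f$ shows that $f_h\le2^{-j-2}\lambda r=k_{j+2}-k_{j+1}$ in $B_{r_{j+2}}$. Thus $z_{j+2}\le|f-f_h|$ there, and (aInc)$_1$ and Lemma~\ref{lem:moll} yield
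\[
Y_{j+2}\lesssim 2^{jq}\,\frac hr\,Y_j .
\]
If instead $h>r_{j+1}-r_{j+2}=2^{-j-3}r$, this inequality follows from $Y_{j+2}\le Y_j$. Therefore $Y_{j+2}\lesssim b^jY_j^{1+1/n}$ with $b=b(n,q)>1$. If $c_0$ is small, induction gives $Y_j\le c_0b^{-nj}$ for even $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $B=B_{4r}$ and $a=u_{4r}(x_0)$. In $B$ we have $|u_{4r}-a|\lesssim r\fint_{B_{8r}}|\nabla u|\,dx$, so Lemmas~\ref{lem:key} and~\ref{lem:moll} give
\[
\fint_B\phi\Big(x,\frac{|u-a|}{4r}\Big)\,dx\lesssim|B|^{-1}.
\]
Let $\lambda$ be the least of the numbers $1,2,4,\dots$ for which the left side is at most $c_0\phi_B^-(\lambda)$. Then $\phi^-_B(\lambda)\lesssim|B|^{-1}$, and by Lemma~\ref{lem:sup}
\[
a-4\lambda r\le u\le\max\{a,\sup\nolimits_B\psi\}+4\lambda r\quad\text{in }B_{2r}.
\]
As also $u\ge\psi$, we get $H:=\osc_{B_{2r}}u\le8\lambda r+\osc_B\psi$. We claim that
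\begin{equation}\label{osc}
\osc_{B_{r/2}}u\le\max\Big\{(1-2^{-N-1})H,\ 2^{N+1}r,\ 2\osc_B\psi\Big\}
\end{equation}
for some integer $N=N(n,p,q,L)\ge2$. Since $\osc_B\psi\le cr^\beta$, iterating \eqref{osc} gives $\osc_{B_r}u\le cr^\alpha$ with $\alpha=\alpha(N,\beta)>0$, which proves the theorem.

To prove \eqref{osc}, we may assume that $H$ exceeds the last two terms in the maximum. Then $t_j:=2^{-j}H/r\in[1,8\lambda]$ for $1\le j\le N+1$, so $\phi^+_B(t_j)\lesssim\phi^-_B(t_j)$ by Lemma~\ref{lem:key}(1). Put $k_j:=\sup_{B_{2r}}z-t_jr$. The level $k_1$ is the midpoint of the range of $z$ in $B_{2r}$, so we can choose the sign of $z$ such that $z\le k_1$ on at least half of $B_r$. All $k_j$ are admissible in $B$, because $\inf_{B_{2r}}u+H/2\ge\sup_B\psi$. By (aInc)$_p$ and \eqref{cacc} in $B_{2r}$,
\[
\int_{B_r\cap\{z>k_j\}}\Big(\frac{|\nabla z|}{t_j}\Big)^p dx\lesssim r^n+\int_{B_r\cap\{z>k_j\}}\frac{\phi(x,|\nabla z|)}{\phi^-_B(t_j)}\,dx\lesssim r^n .
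\]

Choose $1\le j<N$ such that $W:=B_r\cap\{k_j<z<k_{j+1}\}$ has measure at most $|B_r|/(N-1)$. The function $\min\{(z-k_j)_+,t_jr/2\}$ vanishes on half of $B_r$ and equals $t_jr/2$ where $z>k_N$. So the $L^1$-Poincar\'e inequality and H\"older's inequality give
\[
|B_r\cap\{z>k_N\}|\lesssim\int_W\frac{|\nabla z|}{t_j}\,dx\lesssim N^{\frac1p-1}r^n .
\]
Consequently
\[
\fint_{B_r}\phi\Big(x,\frac{(z-k_N)_+}r\Big)\,dx\lesssim N^{\frac1p-1}\phi^+_B(t_N)\lesssim N^{\frac1p-1}\phi^-_{B_r}(t_{N+1}).
\]
For large $N$, Lemma~\ref{lem:sup} shows that $z\le k_{N+1}$ in $B_{r/2}$, and \eqref{osc} follows.
\end{proof}

\section{Higher regularity of the solution}\label{sec:higher}

We now assume the hypotheses of Theorem~\ref{thm:B}, including (wVA1). Then $\phi(x,\cdot)$ is convex, so $u$ is a minimizer. Moreover $p\phi\le t\phi'\le q\phi$. Hence $\phi$ and $\phi^\pm_B$ satisfy (A0), (Inc)$_p$ and (Dec)$_q$, and $\phi^\pm_B$ are increasing homeomorphisms of $[0,\infty)$. As noted in \cite{HasO22a,KarL22}, (A1) holds as well: let $\epsilon\to0$ in (wVA1) and use $\omega\le1$. We set
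\[
\Lambda:=1+\sup_{\Omega'}|\nabla\psi|,\qquad F:=\phi(\cdot,|\nabla u|)+\Lambda^q,\qquad E(r):=\int_{B_r}F\,dx .
\]
Note that $F\ge1$, $|\nabla u|\lesssim F^{1/p}\le F$ and $\phi(\cdot,\Lambda)\lesssim F$.

\subsection{Decay of the energy}

\begin{lem}\label{lem:decay}
There is $\sigma=\sigma(n,p,q,L)\in(0,1)$ such that $E(r)\le r^\sigma$ for all small enough $r$.
\end{lem}

\begin{proof}
Let $\eta\in C_0^\infty(B_{3r})$ with $0\le\eta\le1$, $\eta=1$ on $B_{2r}$ and $|\nabla\eta|\lesssim1/r$. Since $u_r\ge\psi_r\ge\psi-\Lambda r$ in $B_{3r}$, the function $w=(1-\eta)u+\eta(u_r+\Lambda r)$ is a competitor. In $B_{3r}$,
\[
|\nabla w|\lesssim\fint_{B_{4r}}|\nabla u|\,dx+\Big(|\nabla u|+\frac{|u-u_r|}r+\Lambda\Big)\chi_{B_{3r}\setminus B_{2r}} .
\]
Also $\Lambda^q|B_r|\le E(4r)-E(r)$. So minimality and Lemmas~\ref{lem:key} and~\ref{lem:moll} give
\[
E(r)\lesssim r^n\Big(\fint_{B_{4r}}F^{1/p}\,dx\Big)^p+E(4r)-E(r).
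\]
For $\tau\in(0,1)$ we apply H\"older's inequality separately on $B_{\tau r}$ and on $B_{4r}\setminus B_{\tau r}$, and obtain
\[
E(\tau r)\le E(r)\le C\tau^{n(p-1)}E(\tau r)+C\big(E(4r)-E(\tau r)\big).
\]
Fix $\tau$ with $C\tau^{n(p-1)}\le\frac12$. Then $E(\tau r)\le\frac{2C}{2C+1}E(4r)$. Iteration gives $E(r)\le cr^{2\sigma}$ for some $\sigma=\sigma(n,p,q,L)\in(0,1)$, and the claim follows.
\end{proof}

\subsection{Comparison function}
We use (wVA1) with $\epsilon:=\sigma/(3n)$, and put
\[
\gamma:=\min\Big\{\frac\beta2,\frac\sigma{2q(n+2)}\Big\},\qquad
\theta:=r^\gamma,\qquad h:=\theta r,\qquad\kappa:=\theta+\omega(3r).
\]
From now on $r$ is small enough; in particular $\kappa\le\frac12$. Write $\phi^\pm:=\phi^\pm_{B_{3r}}$ and define $M$ and $T$ by
\[
\phi^-(M)=\fint_{B_{3r}}F\,dx,\qquad T:=\theta^{-n-2}M .
\]
By \eqref{jensen}, $\fint_{B_{3r}}|\nabla u|\,dx\lesssim M$. Therefore
\begin{equation}\label{uh}
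|\nabla u_h|\le|\nabla u|_h\lesssim\theta^{-n}M=\theta^2T
\quad\text{and}\quad
r|\nabla^2u_h|\lesssim\theta T\qquad\text{in }B_{2r}.
\end{equation}

We freeze $\phi$ at $x_0$ and, as in \cite{HasO22a}, average over dilations to gain a derivative:
\[
G(t):=\frac1\theta\int_1^{1+\theta}\phi(x_0,st)\,ds=\frac1{\theta t}\int_t^{(1+\theta)t}\phi(x_0,s)\,ds .
\]
The first formula shows that $G\in C^1([0,\infty))$, that $G'$ satisfies (Inc)$_{p-1}$ and (Dec)$_{q-1}$, and that $\phi^-\le G\le(1+\theta)^q\phi^+$. The second shows that $G\in C^2((0,\infty))$.

\begin{lem}\label{lem:freeze}
For small enough $r$,
\begin{align}
|G(t)-\phi(x,t)|&\lesssim\kappa\big(\phi^-(t)+1\big)&&\text{for }x\in B_{3r},\ 0\le t\le T,\label{close}\\
G(|\nabla u_h|)&\le\big(\phi(\cdot,|\nabla u|)+C\kappa F\big)_h&&\text{in }B_{2r}.\label{sharp}
\end{align}
\end{lem}

\begin{proof}
By (Dec)$_q$ and Lemma~\ref{lem:decay},
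\[
|B_{3r}|\,\phi^-(T)\le\theta^{-q(n+2)}E(3r)\le3r^{\sigma/2}\le|B_{3r}|^\epsilon .
\]
So (wVA1) applies to every $t\le T$ with $\phi^-(t)\ge\omega:=\omega(3r)$. If $\phi^-(t)<\omega$, we apply it at the point $t_1>t$ where $\phi^-(t_1)=\omega$, and get $\phi^+(t)\le3\omega$. Thus $\phi^+\le(1+\omega)\phi^-+3\omega$ on $[0,T]$. This gives \eqref{close}, since $G$ and $\phi(x,\cdot)$ both lie between $\phi^-$ and $(1+\theta)^q\phi^+$.

Next fix $x\in B_{2r}$ and let $s:=|\nabla u|_h(x)$. By \eqref{uh}, \eqref{close} and $\phi^-(T)\ge1$,
\[
G'(s)\lesssim\theta^{2(p-1)}G'(T)\lesssim\theta^{2(p-1)}\phi^-(T)/T .
\]
Hence $G'(s)\le\phi^-(T)/T$ for small enough $r$. We claim that
\[
G(s)+G'(s)(t-s)\le\phi(y,t)+C\kappa\big(\phi(y,t)+1\big)\quad\text{for all }y\in B_{3r},\ t\ge0 .
\]
If $t\le T$, the left side is at most $G(t)$ by convexity, and \eqref{close} applies. If $t>T$, it is at most $G'(s)t\le\phi^-(T)t/T\le\phi(y,t)$. Now take $t=|\nabla u(y)|$ and integrate in $y$ against the mollifier centered at $x$. The left side becomes $G(s)\ge G(|\nabla u_h(x)|)$, which proves \eqref{sharp}.
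\end{proof}

\begin{lem}\label{lem:v}
For small enough $r$ there is a Lipschitz function $v$ on $B_{2r}$ which solves \eqref{EL} in $B_r$, equals $u_h$ outside $B_r$, and satisfies
\[
|\nabla v|\le T,\qquad v+h\ge\psi,\qquad\int_{B_r}G(|\nabla v|)\,dx\le\int_{B_r}G(|\nabla u_h|)\,dx .
\]
\end{lem}

\begin{proof}
For $x,y\in\partial B_r$ we have $\frac12|x-y|^2=(y-x_0)\cdot(y-x)$. By Taylor's formula, the affine functions
\[
\ell^\pm(x):=u_h(y)+\nabla u_h(y)\cdot(x-y)\pm\|\nabla^2u_h\|_{L^\infty(B_r)}\,(y-x_0)\cdot(y-x)
\]
therefore satisfy $\ell^-\le u_h\le\ell^+$ on $\partial B_r$, with equality at $y$. By \eqref{uh}, $|\nabla\ell^\pm|\le C\theta T\le T$. Let $v$ be the minimizer from Proposition~\ref{prop:HH} with boundary values $u_h$, extended by $u_h$. It only remains to show that $v+h\ge\psi$.

Let $\ell(x):=\psi(x_0)+\nabla\psi(x_0)\cdot(x-x_0)-h/2$. Since $h=r^{1+\gamma}$ and $\gamma<\beta$, we have $\ell\le\psi\le\ell+h$ in $B_{3r}$ for small enough $r$. The mollifier is radial, so $u\ge\ell$ implies $u_h\ge\ell_h=\ell$ in $B_{2r}$. Both $v$ and $\ell$ solve \eqref{EL} in $B_r$. Testing the difference of the equations with $(\ell-v)_+$ and using strict convexity, we find that $v\ge\ell\ge\psi-h$.
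\end{proof}

\subsection{Comparison estimate}
For $\xi,\zeta\in\Rn$ let $S:=|\xi|+|\zeta|$ and
\[
D(x,\xi,\zeta):=\phi(x,S)\frac{|\xi-\zeta|^2}{S^2},\qquad D(x,0,0):=0 .
\]
We need the standard convexity inequality (cf.\ \cite[Proposition~3.8]{HasO22a})
\begin{equation}\label{convex}
D(x,\xi,\zeta)\lesssim\phi(x,|\zeta|)-\phi(x,|\xi|)-\frac{\phi'(x,|\xi|)}{|\xi|}\xi\cdot(\zeta-\xi).
\end{equation}
To verify it, let $\xi_s=\xi+s(\zeta-\xi)$ and $g(s)=\phi(x,|\xi_s|)$. Since $g$ is convex, the right side is at least $\int_0^1(1-s)g''(s)\,ds$. The function $\phi'(x,\cdot)$ is locally Lipschitz on $(0,\infty)$ with $t\phi''\ge(p-1)\phi'$ a.e., so $g''(s)\gtrsim\phi(x,|\xi_s|)|\xi_s|^{-2}|\xi-\zeta|^2$ a.e. Finally, $S/4\le|\xi_s|\le S$ on one of the intervals $[0,\frac14]$ and $[\frac34,1]$.

\begin{lem}\label{lem:comp}
For small enough $r$, the function $v$ of Lemma~\ref{lem:v} satisfies
\[
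\int_{B_r}D(x,\nabla u,\nabla v)\,dx\lesssim\kappa E(3r)\qquad\text{and}\qquad\fint_{B_r}|\nabla v|\,dx\lesssim M .
\]
\end{lem}

\begin{proof}
Let $\eta\in C_0^\infty(B_{2r})$ with $0\le\eta\le1$, $\eta=1$ on $B_r$ and $|\nabla\eta|\lesssim1/r$. Then $\eta_h$ is supported in $B_{3r}$ and $|\eta_h-\eta|\lesssim\theta$. By Lemma~\ref{lem:v}, \eqref{sharp} and Fubini's theorem,
\begin{align*}
\int\eta\,G(|\nabla v|)\,dx\le\int\eta\,G(|\nabla u_h|)\,dx
&\le\int\eta_h\big(\phi(x,|\nabla u|)+C\kappa F\big)\,dx\\
&\le\int\eta\,\phi(x,|\nabla u|)\,dx+C\kappa E(3r).
\end{align*}
Since $|\nabla v|\le T$, \eqref{close} gives $\phi(x,|\nabla v|)\le(1+C\kappa)G(|\nabla v|)+C\kappa$. Hence
\begin{equation}\label{weighted}
\int\eta\,\phi(x,|\nabla v|)\,dx\le\int\eta\,\phi(x,|\nabla u|)\,dx+C\kappa E(3r).
\end{equation}

By Lemma~\ref{lem:v}, $w:=(1-\eta)u+\eta(v+h)$ is a competitor. As $v=u_h$ wherever $\nabla\eta\ne0$, we have $\nabla w=X+Y$ with
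\[
X:=(1-\eta)\nabla u+\eta\nabla v,\qquad Y:=(u_h-u+h)\nabla\eta .
\]
Convexity and \eqref{weighted} give
\[
\int_{B_{2r}}\phi(x,|X|)\,dx\le\int_{B_{2r}}\phi(x,|\nabla u|)\,dx+C\kappa E(3r).
\]
Since $|Y|/\theta\lesssim|u-u_h|/h+1$, Lemma~\ref{lem:moll} gives $\int_{B_{2r}}\phi(x,|Y|/\theta)\,dx\lesssim E(3r)$. By convexity and (Dec)$_q$,
\[
\phi(x,|X+Y|)\le(1-\theta)^{1-q}\phi(x,|X|)+\theta\,\phi(x,|Y|/\theta).
\]
Combining these three estimates, we arrive at
\begin{equation}\label{almost}
\int_{B_{2r}}\phi(x,|\nabla w|)\,dx\le\int_{B_{2r}}\phi(x,|\nabla u|)\,dx+C\kappa E(3r).
\end{equation}

Recall that $\nabla w=\nabla v$ in $B_r$. The first claim follows by integrating \eqref{convex} with $\xi=\nabla u$ and $\zeta=\nabla w$, and using \eqref{VI} and \eqref{almost}. Moreover, \eqref{almost} implies $\fint_{B_r}\phi^-(|\nabla v|)\,dx\lesssim\phi^-(M)$, so the second claim follows from \eqref{jensen}.
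\end{proof}

The rest is the usual Morrey--Campanato iteration.

\begin{proof}[Proof of Theorem~\ref{thm:B} (i)]
Considering the cases $|\xi|\le2|\zeta|$ and $|\xi|>2|\zeta|$, we see that $\phi(x,|\xi|)\lesssim\phi(x,|\zeta|)+D(x,\xi,\zeta)$. By Proposition~\ref{prop:Lie} and Lemma~\ref{lem:comp}, $|\nabla v|\lesssim M$ in $B_{r/2}$. So \eqref{close} gives $\phi(x,|\nabla v|)+\Lambda^q\lesssim\phi^-(M)=E(3r)/|B_{3r}|$ there. Using Lemma~\ref{lem:comp} again, we get
\[
E(\rho)\le C\Big(\Big(\frac\rho r\Big)^n+\kappa\Big)E(3r)\qquad\text{for }0<\rho\le r/2 .
\]
Given $\mu\in(0,1)$, fix $\tau\in(0,\frac16)$ with $C(3\tau)^n\le\frac12\tau^{n-\mu}$. Since $\kappa\to0$ as $r\to0$, we have $E(3\tau r)\le\tau^{n-\mu}E(3r)$ for all small enough $r$. Iteration gives
\begin{equation}\label{morrey}
\fint_{B_r}|\nabla u|\,dx\lesssim\fint_{B_r}F\,dx\le c_\mu r^{-\mu}
\end{equation}
for all small enough $r$, uniformly in $x_0\in\Omega''$. By Morrey's theorem, $u\in C^{0,1-\mu}_\loc(\Omega)$.
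\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B} (ii)]
For $\lambda\in(0,1)$ and $S=|\xi|+|\zeta|$ we have
\[
|\xi-\zeta|\le\lambda(S+1)+C\lambda^{-q}D(x,\xi,\zeta).
\]
Indeed, if $|\xi-\zeta|>\lambda(S+1)$, then $|\xi-\zeta|/S>\lambda$ and $S>\lambda$, so that $\phi(x,S)/S\gtrsim\lambda^{q-1}$.

Take $\lambda=\kappa^{1/(q+1)}$. By assumption, $\lambda\le cr^a$ with $a:=\min\{\gamma,\delta\}/(q+1)$. Since $M+1\lesssim\phi^-(M)$, Lemma~\ref{lem:comp} and \eqref{morrey} give
\[
\fint_{B_r}|\nabla u-\nabla v|\,dx\lesssim\lambda\,\phi^-(M)\le c_\mu r^{a-\mu}
\qquad\text{and}\qquad
\fint_{B_r}|\nabla v|\,dx\le c_\mu r^{-\mu}.
\]
By Proposition~\ref{prop:Lie}, for $0<\rho\le r/2$,
\begin{align*}
\fint_{B_\rho}|\nabla u-(\nabla u)_{B_\rho}|\,dx
&\le2\fint_{B_\rho}|\nabla u-(\nabla v)_{B_\rho}|\,dx\\
&\le c_\mu r^{-\mu}\Big(\Big(\frac r\rho\Big)^nr^a+\Big(\frac\rho r\Big)^{\alpha_0}\Big).
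\end{align*}
Choose $b:=a/(n+\alpha_0)$, $\mu:=b\alpha_0/2$ and $\rho=r^{1+b}$. The right side is then at most $c\rho^\alpha$ with $\alpha:=\mu/(1+b)$. This holds for every small enough $\rho$ and every $x_0\in\Omega''$, and $\alpha$ depends only on $n,p,q,L,\beta$ and $\delta$. By Campanato's theorem, $\nabla u\in C^{0,\alpha}_\loc(\Omega)$.
\end{proof}

\end{document}
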